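\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\proof{\noindent{\bf Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\la{\langle}\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\var{\mathop{\rm var}}

\begin{document}

\noindent\underline{Claude. Autonomous unpublished manuscript.}

\vskip1cm

\noindent{\LARGE\bf A short proof of the quenched CLT for}

\medskip

\noindent{\LARGE\bf super-Brownian motion with random}

\medskip

\noindent{\LARGE\bf immigration}

\bigskip\bigskip

{\narrower{\narrower\small

\noindent{\bf Abstract.} We give a short proof of the quenched central
limit theorem of Hong and Zeitouni for super-Brownian motion with
super-Brownian immigration. It uses only the mean and variance of the
environment at a fixed time. The proof covers the original range
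$d\geq 4$ and also $d=3$, where it upgrades convergence in probability
to almost sure convergence. A factor $2$ in the stated limiting
variance is corrected.

\medskip

\noindent{\bf Key words:} Super-Brownian motion, random immigration,
quenched central limit theorem, strong law of large numbers.

\medskip

\noindent{\bf Mathematics Subject Classification (2020):} Primary
60J68; Secondary 60F05, 60K37.

\par}\par}

\bigskip

\section{Introduction and statement of results}

In the super-Brownian motion with super-Brownian immigration (SBMSBI),
one super-Brownian motion acts as a random source of mass for a second
one. Limit theorems for this model are called {\it annealed} when the
source is averaged out, and {\it quenched} when its trajectory is held
fixed. The annealed central limit theorem (CLT) is due to Hong and Li
\cite{HL99}, and the quenched CLT, for $d\geq4$, to Hong and Zeitouni
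\cite{HZ07}. This note contains a short proof of the quenched CLT,
valid for all $d\geq 3$.

We first describe the model, in the notation of \cite{HZ07}; background
on superprocesses can be found in \cite{D93} and \cite{I86}. Fix $p>d$
and put $\phi_p(x)=(1+|x|^2)^{-p/2}$. Write $C_p(\R^d)$ for the
continuous functions $f$ with $f/\phi_p$ bounded, $C_p^+(\R^d)$ for the
nonnegative ones, and $M_p(\R^d)$ for the measures $\mu$ with
$\la\mu,\phi_p\ra<\infty$, where $\la\mu,f\ra=\int f\,d\mu$. Lebesgue
measure is $\lambda$. The heat semigroup $S_t$ is convolution with
$q_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and $Gf=\int_0^\infty S_tf\,dt$.

For $f\in C_p^+(\R^d)$, let $v_f$ be the nonnegative mild solution of
$\dot v=\frac12\Delta v-v^2$ with initial value $f$, so that
\begin{equation}\label{eq-mild}
v_f(u)=S_uf-\int_0^uS_{u-r}\big[v_f(r)^2\big]\,dr,\qquad u\geq0.
\end{equation}
The environment $\varrho=(\varrho_s)_{s\geq0}$ is a super-Brownian
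motion started from $\lambda$, taken jointly measurable in time and
chance. It has values in $M_p(\R^d)$, and its law $P$ satisfies
\begin{equation}\label{eq-env}
E\exp\{-\la\varrho_s,f\ra\}=\exp\{-\la\lambda,v_f(s)\ra\}.
\end{equation}
Given $\varrho$, the SBMSBI $X^\varrho$ started from $\lambda$ has the
quenched law $P^\varrho$, under which
\begin{equation}\label{eq-quenched}
E^\varrho\exp\{-\la X^\varrho_T,f\ra\}
=\exp\Big\{-\la\lambda,v_f(T)\ra-\int_0^T\la\varrho_s,v_f(T-s)\ra\,ds\Big\}.
\end{equation}

Under the annealed law, $\la X_T^\varrho,f\ra$ has Gaussian
fluctuations, of order $T^{3/4}$ if $d=3$ and $T^{1/2}$ if $d\geq4$
\cite{HL99}. The part that comes from the quenched mean is analyzed in
\cite{H05}. The remaining part is measured by
$$
Z_T^\varrho(f):=T^{-1/2}\big\{\la X_T^\varrho,f\ra
-E^\varrho\la X_T^\varrho,f\ra\big\},
$$
and is the subject of \cite[Theorem 1.2]{HZ07}.

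\begin{theorem}[Hong--Zeitouni]\label{theo-HZ}
Let $d\geq4$ and $f\in C_p^+(\R^d)$. For $P$-almost every $\varrho$,
the $P^\varrho$-law of $Z_T^\varrho(f)$ converges weakly, as
$T\to\infty$, to a centered Gaussian law that does not depend on
$\varrho$.
\end{theorem}

The proof in \cite{HZ07} is the only earlier one that we know of. It
works with the log-Laplace transform of $Z_T^\varrho(f)$, which depends
on $T$ through the solution of a nonlinear equation. The main
difficulty is to obtain almost sure convergence along all real $T$. For
this, the increments in $T$ are split into four terms. These are
controlled by second and fourth moments of weighted occupation times, a
Gronwall argument and a heat kernel estimate, and are then combined by
dyadic chaining.

We instead remove the nonlinearity at the start, by a deterministic
two-sided bound. What remains is a strong law for a convolution of
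$\varrho$ with one fixed kernel. This convolution is absolutely
continuous in time, and the identity $Y(t)^2=2\int_0^tYY'$ replaces the
chaining. The outcome is the following statement, which contains
Theorem \ref{theo-HZ}.

\begin{theorem}[Quenched CLT]\label{theo-main}
Let $d\geq3$ and $f\in C_p^+(\R^d)$. For $P$-almost every $\varrho$,
the $P^\varrho$-law of $Z_T^\varrho(f)$ converges weakly, as
$T\to\infty$, to the centered Gaussian law with variance
$$
\sigma^2:=\la\lambda,fGf\ra .
$$
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item The variance is printed as $\la\lambda,fGf\ra/2$ in
\cite[Theorem 1.2]{HZ07}. This is a slip in the statement: equation
(2.2) and Propositions 2.1 and 2.2 of that paper give
$E^\varrho e^{-Z_T^\varrho(f)}\to\exp\{\la\lambda,fGf\ra/2\}$, as we
find below, and this corresponds to the variance $\la\lambda,fGf\ra$.
The printed value is the right one for the nonlinearity $v^2/2$.

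\item For $d=3$, Remark 3 of \cite{HZ07} gives convergence of the
quenched law in $P$-probability. We are not aware of an earlier almost
sure result in this dimension.

\item No information on the time correlations of $\varrho$ is used. The
proof applies to any jointly measurable $M_p(\R^d)$-valued environment
such that $E\la\varrho_s,g\ra=\la\lambda,g\ra$ and
$\var\la\varrho_s,g\ra\leq C\la\lambda,|g|\,G|g|\ra$ for some constant
$C$, all $s$ and all $g\in C_p(\R^d)$.

\item The approach through Laplace functionals goes back to Iscoe
\cite{I86}. From \cite{HZ07} we take the identity (\ref{eq-laplace}),
the estimate (\ref{eq-h}) and the computation of the limiting mean. The
comparison of $v_f$ with $S_uf$, used pathwise here, appears there
under the expectation (Lemma 2.1), and our Lemma \ref{lem-deriv} is a
relative of the heat kernel bound in Lemma 2.5 there. No result of
\cite{HZ07} is assumed. Bounding $\sup Y^2$ by $2\int|YY'|$ is a
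classical Sobolev argument, familiar for instance from Gallagher's
proof of the large sieve \cite{G67}.
\end{enumerate}

\section{Proof of Theorem \ref{theo-main}}

Fix $d\geq3$ and $f\in C_p^+(\R^d)$. The letter $A$ stands for finite
constants that depend only on $d$ and $f$. We write $\|\cdot\|$ for the
supremum norm and $\|\cdot\|_2$ for the norm of $L^2(P)$. We use the
standard moment formulas
\begin{equation}\label{eq-moments}
E\la\varrho_s,g\ra=\la\lambda,g\ra,\qquad
\var\la\varrho_s,g\ra=2\int_0^s\la\lambda,(S_rg)^2\ra\,dr,
\qquad g\in C_p(\R^d),
\end{equation}
which come from expanding (\ref{eq-env}) to second order when $g\geq0$,
and from polarization in general. By the first formula we may discard a
null set and assume that $\int_0^T\la\varrho_s,\phi_p\ra\,ds<\infty$
for all $T$. The inequality
$\phi_p(x+y)\leq2^{p/2}\phi_p(x)/\phi_p(y)$ shows that
$\sup_{u\leq T}S_uf$ is bounded by a multiple of $\phi_p$. Hence all
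integrals against $\varrho_s(dx)\,ds$ below converge absolutely.

Set
$$
h_u:=\int_0^uS_{u-r}\big[(S_rf)^2\big]\,dr,\qquad
V(T):=\la\lambda,h_T\ra+\int_0^T\la\varrho_s,h_{T-s}\ra\,ds .
$$
Since $f$ is bounded and integrable and $d\geq3$, we have
$\|S_rf\|\leq A(1+r)^{-3/2}$. We can therefore fix $K=K(d,f)>0$ such
that
\begin{equation}\label{eq-h}
0\leq h_u\leq\Big(\int_0^u\|S_rf\|\,dr\Big)S_uf\leq K(1\wedge u)\,S_uf,
\qquad u\geq0 .
\end{equation}

The argument has a deterministic part and a probabilistic part, which
we state as two propositions.

\begin{proposition}\label{prop-sandwich}
For $T>0$ and $0\leq\theta\leq1/K$,
$$
(1-K\theta)^2\theta^2V(T)\leq
\log E^\varrho\exp\{-\theta\sqrt T\,Z_T^\varrho(f)\}\leq\theta^2V(T).
$$
\end{proposition}

\begin{proposition}\label{prop-lln}
$P$-almost surely, $V(T)/T\to\sigma^2/2$ as $T\to\infty$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{theo-main}}\ \ Fix $\varrho$ for
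which $V(T)/T\to\sigma^2/2$. Proposition \ref{prop-sandwich} with
$\theta=\beta/\sqrt T$ gives
$$
L_T(\beta):=E^\varrho e^{-\beta Z_T^\varrho(f)}\longrightarrow
e^{\beta^2\sigma^2/2}\qquad\mbox{for every }\beta\geq0 .
$$
It is well known that this implies the theorem; we recall why. Let
$\mu_T$ be the law of $Z_T^\varrho(f)$, and let $\mu=N(0,\sigma^2)$.
The moment generating functions of the probability measures
$e^{-x}\mu_T(dx)/L_T(1)$ converge on $(-1,1)$ to that of
$e^{-x-\sigma^2/2}\mu(dx)$. Such convergence on a neighborhood of $0$
implies weak convergence \cite{C42}. Testing against $e^x\psi(x)$, with
$\psi$ continuous and compactly supported, shows that $\mu_T\to\mu$
vaguely, and hence weakly. \qed

\noindent{\bf Proof of Proposition \ref{prop-sandwich}}\ \ Let
$v=v_{\theta f}$. By (\ref{eq-mild}),
$$
w(u):=\theta S_uf-v(u)=\int_0^uS_{u-r}\big[v(r)^2\big]\,dr\geq0 .
$$
Thus $0\leq v(r)\leq\theta S_rf$, and so
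$w(u)\leq\theta^2h_u\leq K\theta^2S_uf$. This in turn says that
$v(r)\geq(1-K\theta)\theta S_rf\geq0$. Inserting both bounds on $v$ in
the integral, we get
\begin{equation}\label{eq-w}
(1-K\theta)^2\theta^2h_u\leq w(u)\leq\theta^2h_u .
\end{equation}
With $M:=\la\lambda,S_Tf\ra+\int_0^T\la\varrho_s,S_{T-s}f\ra\,ds$,
formula (\ref{eq-quenched}) reads
\begin{equation}\label{eq-laplace}
\log E^\varrho\exp\{-\theta(\la X_T^\varrho,f\ra-M)\}
=\la\lambda,w(T)\ra+\int_0^T\la\varrho_s,w(T-s)\ra\,ds .
\end{equation}
By (\ref{eq-w}), the right side lies between
$(1-K\theta)^2\theta^2V(T)$ and $\theta^2V(T)$. Finally, dividing by
$\theta$ and letting $\theta\downarrow0$ identifies $M$ as
$E^\varrho\la X_T^\varrho,f\ra$. \qed

For Proposition \ref{prop-lln} we need a bound on the time derivative
of $h_u$.

\begin{lemma}\label{lem-deriv}
The derivative $\dot h_u(x)=\partial_uh_u(x)$ exists and is continuous
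on $(0,\infty)\times\R^d$, and
$$
|\dot h_u|\leq A(1+u)^{-1}S_{2u}f .
$$
\end{lemma}

\proof The substitution $r=au$ gives
$$
h_u(x)=\int_0^1\!\int_{\R^{3d}}k_u\,f(x+y+z)f(x+y+z')\,dy\,dz\,dz'\,da,
$$
where $k_u:=u\,q_{(1-a)u}(y)\,q_{au}(z)\,q_{au}(z')$. This kernel has
the form $c\,u^{-m}e^{-b/u}$, with $m=3d/2-1$ and with $b,c\geq0$
independent of $u$. Therefore
$$
u\,|\partial_uk_u|=|b/u-m|\,k_u=2^m\,|b/u-m|\,e^{-b/2u}\,k_{2u}\leq A\,k_{2u}.
$$
For any $R>0$ and $u\in[R/2,R]$ we have $k_{2u}\leq2^mk_{2R}$, and
$k_{2R}$ has integral $2R$. As $f$ is bounded and continuous, we may
differentiate under the integral sign, and the derivative is
continuous. It satisfies $|\dot h_u|\leq A\,h_{2u}/u$, and (\ref{eq-h})
finishes the proof. \qed

\noindent{\bf Proof of Proposition \ref{prop-lln}}\ \ Put
$$
Y(t):=\int_0^t\la\varrho_s-\lambda,h_{t-s}\ra\,ds,\qquad
D(t):=\int_0^t\la\varrho_s-\lambda,\dot h_{t-s}\ra\,ds .
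$$
Then $V(T)=\la\lambda,h_T\ra+\int_0^T\la\lambda,h_u\ra\,du+Y(T)$, and
$$
\la\lambda,h_u\ra=\int_0^u\la\lambda,fS_{2r}f\ra\,dr
\longrightarrow\sigma^2/2<\infty\qquad\mbox{as }u\to\infty .
$$
So it suffices to show that $Y(T)/T\to0$ almost surely.

If $g$ is continuous and $|g|\leq S_uf$, then by (\ref{eq-moments}),
for every $s$,
$$
\|\la\varrho_s-\lambda,g\ra\|_2^2
\leq2\int_u^\infty\la\lambda,(S_rf)^2\ra\,dr
\leq2\la\lambda,f\ra\int_u^\infty\|S_rf\|\,dr\leq A(1+u)^{-1/2}.
$$
In view of (\ref{eq-h}) and Lemma \ref{lem-deriv}, Minkowski's
inequality now yields
$$
\|Y(t)\|_2\leq A\int_0^t(1+u)^{-1/4}du\leq A\,t^{3/4},\qquad
\|D(t)\|_2\leq A\int_0^t(1+u)^{-5/4}du\leq A .
$$

By (\ref{eq-h}), $h_u\to0$ as $u\downarrow0$, so
$h_u=\int_0^u\dot h_r\,dr$. Fubini's theorem then gives
$Y(t)=\int_0^tD(r)\,dr$ for all $t$. Hence
$Y(t)^2=2\int_0^tY(r)D(r)\,dr$, and by the Cauchy--Schwarz inequality,
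$$
E\sup_{t\leq T}Y(t)^2\leq2\int_0^T\|Y(r)\|_2\,\|D(r)\|_2\,dr\leq A\,T^{7/4}.
$$
The series $\sum_{n\geq0}4^{-n}\sup_{t\leq2^{n+1}}Y(t)^2$ thus has
finite expectation, so its terms tend to $0$ almost surely. Its $n$-th
term bounds $Y(T)^2/T^2$ for $2^n\leq T\leq2^{n+1}$. Therefore
$Y(T)/T\to0$ almost surely. \qed

\end{document}
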